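\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand\cT{\mathcal{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\BN{\mathbb{N}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BE{\mathbb{E}}
\newcommand\One{\mathbf{1}}
\newcommand\de{\delta}
\newcommand\vp{\varphi}
\newcommand\cv[1]{\Vert #1\Vert_{Cv_p}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$\ell^p$ strong convergence of random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $p$ in $(1,\infty)\setminus\{2\}$, random permutation matrices do not converge strongly on $\ell^p$, even up to a constant factor. Nevertheless, polynomials in the adjacency operator of a random regular graph obey the same $\ell^p$ bounds as on the tree, up to a constant independent of the polynomial.
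\end{abstract}

\maketitle

\section{Introduction}

An action $\sigma$ of a group $\Gamma$ on a set $X$ with $N$ points assigns to each finitely supported function $a$ on $\Gamma$ the operator
$$
\sigma(a)f(x)=\sum_{g\in\Gamma}a(g)\,f(g^{-1}x).
$$
The same formula, with $\Gamma$ in place of $X$, defines the convolution operator $\lambda(a)$. All sets carry the counting measure, and $\ell^p_0(X)$ is the space of functions in $\ell^p(X)$ with sum zero. We write $\|Q\|_p$ for the norm of an operator $Q$ on $\ell^p$, and $\|Q\|_{p,0}$ for the norm of its restriction to $\ell^p_0(X)$.

From now on $\Gamma$ is a free group of finite rank at least two, and $\sigma_N$ is the random action that sends the generators to independent uniform permutations of $N$ points. A \emph{random $d$-regular graph}, where $d=q+1\geq3$, is either the Schreier graph of $\sigma_N$ (when $\Gamma$ has rank $d/2$) or a uniformly chosen simple $d$-regular graph on $N$ vertices. Graphs may have loops and multiple edges unless they are called simple. We denote by $A$ the adjacency operator of a finite $d$-regular graph, and by $\cA$ that of the $d$-regular tree $\cT$. An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$.

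A theorem of J.~Friedman \cite{F} states that $\|A\|_{2,0}$ tends to $\|\cA\|_2$ in probability. C.~Bordenave and B.~Collins \cite{BC} extended it by proving that $\sigma_N$ \emph{converges strongly}, that is, that for $p=2$ and every $a$
\begin{equation}\label{f: strong}
\lim_{N\to\infty}\|\sigma_N(a)\|_{p,0}=\|\lambda(a)\|_p\qquad\text{in probability}.
\end{equation}
See \cite{CGTV} for a quantitative proof and \cite{M,vH} for surveys. Whether strong convergence persists on Banach spaces is a question that we recall from the open problems in \cite[Section~6]{vH}. We quote it from memory, and its formulation as \eqref{f: strong} with $p\neq2$ is ours.

For amenable groups the inequality $\|\sigma(a)\|_p\leq\|\lambda(a)\|_p$ is the transference principle of R.~Coifman and G.~Weiss \cite{CW}. For free groups, interpolation of Haagerup's inequality, as in the work of B.~Liao and G.~Yu \cite{LY}, gives an upper bound that loses a power of the degree of $a$ (see \eqref{f: RD} below). There are also $\ell^p$ estimates for particular functions of $A$, due to E.~Lubetzky and Y.~Peres \cite{LP} and to S.~Brooks and E.~Le~Masson \cite{BLM}. We know of no earlier result that decides \eqref{f: strong}, or that compares $\|P(A)\|_{p,0}$ with $\|P(\cA)\|_p$ uniformly in the polynomial $P$. Our results are collected in the next statement.

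\begin{theorem*}
Let $p$ be in $(1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item[(i)] For every $M$ there is a finitely supported probability measure $a$ on $\Gamma$ such that $\|\sigma(a)\|_{p,0}\geq M\|\lambda(a)\|_p$ for every action $\sigma$ on a sufficiently large finite set.
\item[(ii)] There is $c>0$ such that, if $d$ is large enough, then every $d$-regular graph with sufficiently many vertices satisfies $\|A\|_{p,0}\geq(1+c)\|\cA\|_p$.
\item[(iii)] For every $d\geq3$ there is a constant $C$ such that, with high probability, a random $d$-regular graph satisfies
$$
\|P(A)\|_{p,0}\leq C\,\|P(\cA)\|_p\qquad\text{for all polynomials }P.
$$
\item[(iv)] If $z$ is not in the spectrum of $\lambda(a)$ on $\ell^p(\Gamma)$, then the norms $\|(\sigma_N(a)-z)^{-1}\|_{p,0}$ are bounded in probability. Otherwise they tend to infinity in probability.
\end{enumerate}
\end{theorem*}

\noindent
By (i), formula \eqref{f: strong} is false for every $p\neq2$, for every choice of permutations, and for every group that contains a nonabelian free group. By (ii), it fails even for the adjacency operator. The main part is (iii), which is a transference principle from the tree to a random graph. The order of the quantifiers matters there: for $p=2$ the same bound would force the graph to be Ramanujan.

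To prove (iii) we lift a function to the tree along a spanning tree adapted to its level sets. The resulting error terms are controlled by the multiplier theorem of D.~Celotto, S.~Meda and B.~Wr\'obel \cite{CMW}. We do not compute the limit of $\|\sigma_N(a)\|_{p,0}$, and we do not decide whether, for general $a$, it is comparable to $\|\lambda(a)\|_p+\|\lambda(a)\|_2$.

Section~\ref{s: prelim} gathers the facts about the tree that we need. In Section~\ref{s: general} we prove a deterministic comparison theorem, and in Section~\ref{s: random} we apply it to random graphs. Parts (i), (ii) and (iv) are proved in Section~\ref{s: free}.

The letter $C$ stands for a constant whose value may change at each occurrence. In Sections~\ref{s: prelim}--\ref{s: random} it depends only on $p$, $q$ and the constant $K$ introduced below.

\section{Notation and preliminary results}\label{s: prelim}

Put $\de=|1/p-1/2|$ and $\BN=\{0,1,2,\dots\}$. If $p<2$, then H\"older's inequality gives
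\begin{equation}\label{f: Holder}
\|v\|_p\leq|\supp v|^{\de}\,\|v\|_2 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the functions on $X$ with sum zero. Then $\|\Pi\|_p\leq2$. Hence, if $Q$ commutes with $\Pi$,
\begin{equation}\label{f: duality}
\|Q\|_{p,0}\leq\|Q\Pi\|_p=\|Q^*\Pi\|_{p'}\leq2\,\|Q^*\|_{p',0}.
\end{equation}
Recall that $\|\cA\|_p=q^{1/p}+q^{1/p'}$ (see \cite{FTN}).

For a sequence $\psi$ on $\BZ$, let $\cv{\psi}$ be the norm of convolution with $\psi$ on $\ell^p(\BZ)$. We use the same symbol for the Laurent series $\sum\psi(n)w^n$. If $p<2$, then $\|\psi\|_\infty\leq\|\psi\|_2\leq\cv{\psi}$.

The next result is \cite[Theorem~4.3]{CMW}, applied to the radial kernel of $P(\cA)$. The left hand inequality is due to M.~Cowling, Meda and A.G.~Setti \cite{CMS}.

\begin{theorem}\label{t: CMW}
Let $p$ be in $(1,\infty)\setminus\{2\}$. For a polynomial $P$, set $P^\sharp(w)=P(q^{1/p}w+q^{1/p'}w^{-1})$. Then
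$$
C^{-1}\cv{P^\sharp}\leq\|P(\cA)\|_p\leq C\,\cv{P^\sharp}.
$$
\end{theorem}

We work with rescaled Chebyshev polynomials, which describe waves on regular graphs (see \cite{BL}). If $x=\alpha+\beta$ and $\alpha\beta=q$, put
$$
T_n(x)=\alpha^n+\beta^n,\qquad U_n(x)=\frac{\alpha^{n+1}-\beta^{n+1}}{\alpha-\beta}.
$$
Both sequences satisfy $y_{n+1}=xy_n-qy_{n-1}$, with $T_0=2$, $U_0=1$ and $T_1=U_1=x$. Since $\|\cA\|_2=2\sqrt q$,
\begin{equation}\label{f: U2}
\|U_n(\cA)\|_2\leq(n+1)\,q^{n/2}.
\end{equation}

\begin{lemma}\label{l: tree}
Let $p$ be in $(1,2)$, and let $\vp$ be a finitely supported sequence on $\BN$.
\begin{enumerate}
\item[(i)] If $P=\sum_n\vp(n)\,q^{-n/p}\,T_n$, then $\cv{\vp}\leq C\|P(\cA)\|_p$.
\item[(ii)] For every $r$ in $\BN$,
$$
\Big\|\sum_{k\geq0}\vp(r+k)\,q^{-k/p}\,U_k(\cA)\Big\|_p\leq C\,(r+1)\,\cv{\vp}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\kappa=q^{-2\de}$, which is less than $1$. Then
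$$
q^{-n/p}\,T_n^\sharp=w^n+\kappa^nw^{-n},\qquad
q^{-k/p}\,U_k^\sharp=\frac{w^k-\kappa^{k+1}w^{-k-2}}{1-\kappa w^{-2}}.
$$
In (i), each $|\vp(n)|$ is at most the modulus of a coefficient of $P^\sharp$, hence at most $\cv{P^\sharp}$. So the series $\sum\vp(n)\kappa^nw^{-n}$ has $\ell^1$ norm at most $C\cv{P^\sharp}$. Subtract it from $P^\sharp$ and apply Theorem~\ref{t: CMW}.

In (ii), removing the first $r$ terms of $\vp$ and translating gives a sequence with norm at most $(r+1)\cv{\vp}$. The series $\sum_k\vp(r+k)\kappa^{k+1}w^{-k-2}$ has $\ell^1$ norm at most $C\|\vp\|_\infty$, and $(1-\kappa w^{-2})^{-1}$ has summable coefficients. Theorem~\ref{t: CMW} gives the conclusion.
\end{proof}

We also need an elementary form of real interpolation.

\begin{lemma}\label{l: sum}
Let $p$ be in $(1,2)$ and $M>0$. Suppose that the functions $v_0,\dots,v_L$ satisfy
$$
\|v_i\|_2\leq q^{-\de i}c_i^{1/2}\qquad\text{and}\qquad|\supp v_i|\leq Mq^ic_i.
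$$
Then $\|\sum_iv_i\|_p\leq CM^{\de}\,(\sum_ic_i)^{1/p}$.
\end{lemma}

\begin{proof}
Put $g_i=M^{1/2}q^{i/p}v_i$. Both $\|g_i\|_2^2$ and $\|g_i\|_1$ are at most $Mq^ic_i$. Thus the function $\Lambda=\sum_iq^{-i}(|g_i|+|g_i|^2)$ has $\ell^1$ norm at most $2M\sum c_i$. At every point $|g_i|\leq\min\big(q^i\Lambda,(q^i\Lambda)^{1/2}\big)$, so that
$$
M^{1/2}\sum_i|v_i|\leq\sum_{i:\,q^i\Lambda\leq1}q^{i/p'}\Lambda+\sum_{i:\,q^i\Lambda>1}q^{-\de i}\Lambda^{1/2}\leq C\Lambda^{1/p}.
$$
Now take $\ell^p$ norms.
\end{proof}

\section{A general comparison result}\label{s: general}

In this section $G$ is a $d$-regular graph with vertex set $X$, and we put $N=|X|$ and $L=\lfloor\log_qN\rfloor$. Given $S\subset X$ and $\rho:S\to\BN$, let $B(S,\rho)$ be the subgraph formed by the edges that have an endpoint within distance $\rho(y)$ of some $y$ in $S$. Denote by $b(S,\rho)$ its cycle rank, that is, the number of its edges outside a maximal forest. Set $V(S,\rho)=\sum_{y\in S}q^{\rho(y)}$.

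\begin{assumptions}\label{a: basic}
We suppose that
\begin{equation}\label{f: gap}
\|A\|_{2,0}\leq2\sqrt q+L^{-2},
\end{equation}
and that, for some constant $K$ and all $S$ and $\rho$,
\begin{equation}\label{f: cycles}
b(S,\rho)\leq K\big(|S|+V(S,\rho)^{3/2}N^{-1/2}\big).
\end{equation}
\end{assumptions}

\begin{theorem}\label{t: general}
Let $p$ be in $(1,\infty)\setminus\{2\}$. There are constants $C$ and $N_0$, depending only on $p$, $q$ and $K$, with the following property. If $N\geq N_0$ and $G$ satisfies Assumptions~\ref{a: basic}, then $\|P(A)\|_{p,0}\leq C\|P(\cA)\|_p$ for every polynomial $P$.
\end{theorem}

\begin{proof}
By \eqref{f: duality} we may assume that $p<2$. Choose $N_0$ so large that $e^{1/L}\leq q^{\de/2}$ and $2\sqrt q+L^{-2}<d$. Then $G$ is connected. By \eqref{f: gap}, $\|A\|_{2,0}\leq2\sqrt q\cosh(1/L)$, whence
\begin{equation}\label{f: T2}
\|T_n(A)\Pi\|_2\leq2\,e^{n/L}q^{n/2}.
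\end{equation}
Write $P=\sum_n\vp(n)q^{-n/p}T_n$, and normalise so that $\|P(\cA)\|_p\leq1$. Then $\cv{\vp}\leq C$ by Lemma~\ref{l: tree}(i). Fix $f$ in $\ell^p_0(X)$ of norm $1$. We must show that $\|P(A)f\|_p\leq C$.

As in the argument of Kahn and Szemer\'edi \cite{FKS}, we sort the vertices by the size of $f$. For $0\leq i\leq L$ put
$$
S_i=\{q^{-i-1}<|f|^p\leq q^{-i}\},\qquad f_i=f\One_{S_i},\qquad m_i=q^{-i}|S_i|.
$$
Let $f'=\sum_if_i$ and $f''=f-f'$. Then
\begin{equation}\label{f: levels}
\sum_im_i\leq q,\qquad\|f_i\|_2\leq q^{-\de i}m_i^{1/2},\qquad\|f''\|_2\leq q^{-\de(L+1)}\leq N^{-\de}.
\end{equation}
We claim that
\begin{equation}\label{f: wave2}
\|T_r(A)f_i\|_2\leq Cq^{r/2}\|f_i\|_2\qquad\text{if }i+r\leq L+1.
\end{equation}
For the component $\Pi f_i$ this follows from \eqref{f: T2}. The constant component has norm at most $(|S_i|/N)^{1/2}\|f_i\|_2\leq q^{1-r/2}\|f_i\|_2$, and $T_r(A)$ multiplies it by $q^r+1$. This proves the claim.

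\medskip
\emph{Step I: choice of a spanning tree.}
For $i,r\geq0$ with $i+r\leq L$, define
$$
t(i,r)=\big\lceil i+r-\tfrac14\min(r,\,L-i-r)\big\rceil .
$$
This integer lies in $[i,L]$, and $t(i,0)=i$. For $0\leq t\leq L$ let $B_t=B(S,\rho)$, where $S=S_0\cup\dots\cup S_t$ and, for $y$ in $S_i$, $\rho(y)$ is the largest $r$ with $t(i,r)\leq t$. The graphs $B_t$ increase with $t$.

If $t(i,r)\leq t$, then $L-i-r\geq\frac45(L-t)$. Therefore $V(S,\rho)\leq q^{1+L-4(L-t)/5}$. Denote the cycle rank of $B_t$ by $q^t\beta_t$. By \eqref{f: cycles},
$$
\beta_t\leq C\Big(\sum_{i\leq t}q^{i-t}m_i+q^{-(L-t)/5}\Big),
$$
and so
\begin{equation}\label{f: beta}
\sum_{t=0}^L\beta_t\leq C.
\end{equation}
Choose a maximal forest in $B_0$, extend it successively to maximal forests in $B_1,\dots,B_L$, and finally extend it to a spanning tree $H$ of $G$. Exactly $q^t\beta_t$ edges of $B_t$ lie outside $H$.

Lift $H$ to the universal cover $\cT$ of $G$. This identifies $X$ with a subset of $\cT$. Let $J$ be extension by zero from $X$ to $\cT$, so that $J^*$ is restriction and $J^*J=I$. Put
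$$
E=\cA J-JA.
$$
Clearly $\|E\|_2\leq2d$. The function $E\One_x$ is supported on at most $2d$ points, and it vanishes if all edges at $x$ belong to $H$. Let $Y_t$ be the union of the supports of $E\One_x$, as $x$ ranges over the endpoints of the edges of $B_t$ outside $H$. Then
\begin{equation}\label{f: Y}
|Y_t|\leq4d\,q^t\beta_t.
\end{equation}
For $i+r\leq L$ define
$$
v_{i,0}=Ef_i,\qquad v_{i,r}=q^{-r/p}\,E\,T_r(A)f_i\quad(r\geq1).
$$
The function $T_r(A)f_i$ is supported within distance $r$ of $S_i$, and every edge at such a vertex belongs to $B_{t(i,r)}$. Together with \eqref{f: levels} and \eqref{f: wave2}, this gives
\begin{equation}\label{f: v}
\supp v_{i,r}\subset Y_{t(i,r)},\qquad\|v_{i,r}\|_2\leq Cq^{-\de(i+r)}m_i^{1/2}.
\end{equation}

\medskip
\emph{Step II: Duhamel's formula.}
Fix $i$ and put $R=L-i$. For $n\geq0$ define a function on $\cT$ by
$$
z_{i,n}=T_n(\cA)Jf_i-\sum_{0\leq r\leq\min(n-1,R)}q^{r/p}\,U_{n-1-r}(\cA)\,v_{i,r}.
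$$
The sequences $z_{i,n}$ and $JT_n(A)f_i$ agree for $n=0$ and $n=1$, and both satisfy
$$
y_{n+1}=\cA y_n-qy_{n-1}-E\,T_n(A)f_i\qquad(1\leq n\leq R).
$$
Hence they agree for $n\leq R+1$. For $n>R$ the sequence $z_{i,n}$ satisfies the same recurrence without its last term. Thus, for $k\geq2$,
$$
z_{i,R+k}=U_{k-1}(\cA)\,z_{i,R+1}-q\,U_{k-2}(\cA)\,z_{i,R}.
$$
By \eqref{f: U2} and \eqref{f: wave2}, the $\ell^2$ norm of this function is at most $Ck\,q^{(R+k)/2}\|f_i\|_2$.

Set $u_{i,n}=q^{-n/p}\,\Pi\big(T_n(A)f_i-J^*z_{i,n}\big)$. Then $u_{i,n}=0$ for $n\leq R+1$. For $k\geq2$, the last estimate, \eqref{f: T2} and \eqref{f: levels} give
\begin{equation}\label{f: u}
\|u_{i,L-i+k}\|_2\leq Ck\,q^{-\de k/2}\,q^{-\de L}\,m_i^{1/2}.
\end{equation}
Since $P(A)f=\Pi P(A)f$, we have the decomposition
\begin{equation}\label{f: main}
P(A)f=P(A)\Pi f''+\sum_{i,n}\vp(n)\,u_{i,n}+\Pi J^*P(\cA)Jf'-q^{-1/p}\,\Pi J^*h,
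\end{equation}
where
$$
h=\sum_{i+r\leq L}\ \sum_{k\geq0}\vp(r+1+k)\,q^{-k/p}\,U_k(\cA)\,v_{i,r}.
$$

By \eqref{f: T2} and \eqref{f: levels}, the first term in \eqref{f: main} has $\ell^2$ norm at most $C\|\vp\|_\infty N^{-\de}$. By \eqref{f: u} and the Cauchy--Schwarz inequality in $i$, the second has $\ell^2$ norm at most $C\|\vp\|_2\,q^{-\de L}$. So both have $\ell^p$ norm at most $C$, by \eqref{f: Holder}. The third term has $\ell^p$ norm at most $2$.

It remains to bound $J^*h$. Write $h=h'+h''$, where $h'$ collects the pairs $(i,r)$ with $r\leq L-i-r$.

\medskip
\emph{Step III: estimate of $h'$.}
For these pairs $t(i,r)=i+\lceil3r/4\rceil$. Fix $r$ and put $F_r=\sum_{i\leq L-2r}v_{i,r}$. By \eqref{f: Y} and \eqref{f: v}, Lemma~\ref{l: sum} applies to the functions $q^{\de r}v_{i,r}$, with
$$
M=q^{3r/4},\qquad c_i=C\big(m_i+\beta_{i+\lceil3r/4\rceil}\big).
$$
In view of \eqref{f: levels} and \eqref{f: beta}, it yields $\|F_r\|_p\leq Cq^{-\de r/4}$. Now Lemma~\ref{l: tree}(ii) gives
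$$
\|h'\|_p\leq C\sum_{r\geq0}(r+2)\,\cv{\vp}\,\|F_r\|_p\leq C.
$$

\medskip
\emph{Step IV: estimate of $h''$.}
Group the remaining pairs according to $j=L-i-r$. Then
$$
h''=\sum_{j,k\geq0}q^{-k/p}\,U_k(\cA)\,W_{j,k},\qquad
W_{j,k}=\sum_{i+r=L-j,\ r>j}\vp(r+1+k)\,v_{i,r}.
$$
By \eqref{f: v} and the Cauchy--Schwarz inequality, $\|W_{j,k}\|_2\leq Cq^{-\de(L-j)}$.

All pairs in the sum that defines $W_{j,k}$ have $t(i,r)=\lceil L-5j/4\rceil$. By \eqref{f: beta} and \eqref{f: Y}, $W_{j,k}$ is therefore supported on at most $Cq^{L-5j/4}$ points. Hence $\|W_{j,k}\|_p\leq Cq^{-\de j/4}$, by \eqref{f: Holder}.

The operators $q^{-k/p}U_k(\cA)$ are uniformly bounded on $\ell^p(\cT)$, by Lemma~\ref{l: tree}(ii). Alternatively, we may use \eqref{f: U2} and then apply \eqref{f: Holder} on $X$. These two estimates show that
$$
\big\|J^*q^{-k/p}\,U_k(\cA)\,W_{j,k}\big\|_p\leq C\min\big(q^{-\de j/4},\,(k+1)\,q^{\de(j-k)}\big).
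$$
Use the first bound when $k\leq2j$ and the second when $k>2j$. The resulting double series converges. Thus $\|J^*h''\|_p\leq C$, and the proof is complete.
\end{proof}

\section{$\ell^p$ multipliers on a random regular graph}\label{s: random}

We first verify Assumptions~\ref{a: basic}. For each $d$ there is $\gamma>0$ such that $\|A\|_{2,0}\leq2\sqrt q+N^{-\gamma}$ with high probability. This follows from \cite[Theorem~3.4]{CGTV} for the permutation model, and it is proved in \cite{HY} for the uniform model. So \eqref{f: gap} holds with high probability.

\begin{lemma}\label{l: cycles}
There is a constant $K$, depending only on $d$, such that a random $d$-regular graph satisfies \eqref{f: cycles}, for all $S$ and $\rho$, with probability $1-O(1/N)$.
\end{lemma}

\begin{proof}
The uniform model is the configuration model conditioned on being simple, and this event has probability bounded below. It thus suffices to treat the permutation model and the configuration model.

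Write $V=V(S,\rho)$ and $s=|S|\geq1$. Since $b(S,\rho)\leq dN/2$, inequality \eqref{f: cycles} is trivial when $V>N/(8d)$ and $K$ is large. Assume that $V\leq N/(8d)$, and put $\mu=\lceil s+V^{3/2}N^{-1/2}\rceil$. Note that $s\leq\mu\leq N$.

Reveal the edges of $B(S,\rho)$ one at a time, exploring outwards from $S$. There are at most $2dV\leq N/4$ steps. Call a step a collision if the new edge ends in $S$ or at a vertex that has already been reached. The number of collisions is at least $b(S,\rho)$. At most $3dV$ vertices are ever involved. So in both models each step is a collision with conditional probability at most $6dV/N$.

Let $k$ be an integer larger than $12e^{4/3}d^2$. Since $V^2\leq\mu^{4/3}N^{2/3}$,
$$
\mathbb P\big(b(S,\rho)\geq k\mu\big)\leq\binom{2dV}{k\mu}\Big(\frac{6dV}{N}\Big)^{k\mu}
\leq\Big(\frac{12ed^2V^2}{k\mu N}\Big)^{k\mu}\leq\Big(\frac{\mu}{eN}\Big)^{4\mu}.
$$

Next we count the pairs $(S,\rho)$. There are at most $(eN/s)^s$ sets of size $s$. By concavity of the logarithm, $\sum_y\rho(y)\leq s\log_q(N/s)$. So each set carries at most $2^{s+s\log_q(N/s)}\leq(2N/s)^s$ admissible functions $\rho$. The number of pairs with a given value of $\mu$ is therefore at most
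$$
\sum_{s\leq\mu}(eN/s)^{2s}\leq(eN/\mu)^{3\mu}.
$$
Hence, outside an event of probability $\sum_{\mu\leq N}\big(\mu/(eN)\big)^\mu=O(1/N)$, all these pairs satisfy $b(S,\rho)<k\mu\leq2k(s+V^{3/2}N^{-1/2})$.
\end{proof}

The following result contains part (iii) of the Theorem. It determines the $\ell^p$ norms of polynomials in $A$, up to constants, in terms of convolution on $\BZ$.

\begin{theorem}\label{t: random}
Let $p$ be in $(1,\infty)\setminus\{2\}$ and $d\geq3$. There is a constant $C$ such that the following hold for a random $d$-regular graph.
\begin{enumerate}
\item[(i)] With high probability, $\|P(A)\|_{p,0}\leq C\|P(\cA)\|_p$ for all polynomials $P$.
\item[(ii)] For each polynomial $P$, with high probability,
$$
C^{-1}\cv{P^\sharp}\leq\|P(A)\|_{p,0}\leq C\,\cv{P^\sharp}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{t: general} and Lemma~\ref{l: cycles}. By Theorem~\ref{t: CMW}, it implies the upper bound in (ii).

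For the lower bound, take a finitely supported $F$ on $\cT$ such that $\|P(\cA)F\|_p\geq\frac12\|P(\cA)\|_p\|F\|_p$. For any fixed radius, with high probability the graph contains two disjoint balls isomorphic to the ball of that radius in $\cT$. Take the radius large, and place $F$ in one ball and $-F$ in the other. This function has sum zero, and it shows that $\|P(A)\|_{p,0}\geq\frac12\|P(\cA)\|_p$. Apply Theorem~\ref{t: CMW} once more.
\end{proof}

\section{Norms and spectra on the free group}\label{s: free}

We now prove the remaining parts of the Theorem. Part (i) reflects the fact that, outside the amenable case, the $\ell^p$ convolution norm need not dominate the $\ell^2$ convolution norm. This phenomenon goes back to N.~Lohou\'e \cite{Lo}. Part (ii) rests on the fact that the constant in the von Bahr--Esseen inequality \cite{BE} exceeds $1$ for nonsymmetric variables. We prove both facts in the form needed.

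\begin{proof}[Proof of part (i)]
By \eqref{f: duality}, the case $p<2$ follows from the case $p>2$ on replacing $a$ by its adjoint. So let $p>2$. Let $g$ and $h$ be two of the free generators. We may assume that they generate $\Gamma$, because the norm of $\lambda(a)$ can be computed in any subgroup that contains $\supp a$.

Fix integers $k\geq1$ and $n\geq k^p$. In the group algebra put
$$
a_1=\sum_{j=1}^kh^j,\qquad a_2=\frac1n\sum_{i=1}^ng^i,\qquad a=a_1a_2.
$$
Then $a/k$ is a probability measure.

The cosets $\langle g\rangle x$ and $\langle h\rangle x$ are the vertices of a tree, in which the element $x$ is the edge joining $\langle g\rangle x$ to $\langle h\rangle x$. Orient all edges towards a fixed end. Each vertex has exactly one outgoing edge. This gives a partition $\Gamma=\Omega_g\cup\Omega_h$ such that $\Omega_g$ meets each coset $\langle g\rangle x$ once, and $\Omega_h$ meets each coset $\langle h\rangle x$ once.

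Let $\|f\|_p=1$ and $u=\lambda(a_2)f$. The $k$ translates of $u\One_{\Omega_h}$ by powers of $h$ have disjoint supports, so $\|\lambda(a_1)(u\One_{\Omega_h})\|_p\leq k^{1/p}$. By H\"older's inequality, $|u(x)|\leq n^{-1/p}\|f\One_{\langle g\rangle x}\|_p$. Hence $\|u\One_{\Omega_g}\|_p\leq n^{-1/p}\leq1/k$. Altogether
$$
\|\lambda(a)\|_p\leq k^{1/p}+1\leq2k^{1/p}.
$$

Now let $\sigma$ be any action on $N$ points. Cut each cycle of $\sigma(g)$ of length greater than $4n$ into arcs with lengths between $2n$ and $4n$, and keep the other cycles whole. Let $f$ be constant on each piece, with independent uniform signs as its values, and put $u=\sigma(a_2)f$.

Then $u=f$ on at least half of each piece, and $\BE\,u(x)u(y)\geq0$ for all $x$ and $y$. Therefore $\BE\|\sigma(a)f\|_2^2\geq kN/2$. The average of $f$ has variance at most $4n/N$. So, for $N$ large,
$$
\BE\|\sigma(a)\Pi f\|_2^2\geq kN/2-4nk^2\geq kN/4.
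$$
Since $p>2$, some choice of signs gives $\|\sigma(a)\Pi f\|_p\geq\frac12k^{1/2}N^{1/p}$, whereas $\|\Pi f\|_p\leq2N^{1/p}$. Thus
$$
\|\sigma(a)\|_{p,0}\geq\tfrac14k^{1/2}\geq\tfrac18\,k^{1/2-1/p}\,\|\lambda(a)\|_p,
$$
and it suffices to take $k$ large.
\end{proof}

\begin{proof}[Proof of part (ii)]
Put $s=\min(p,p')$, so that $1<s<2<s'$. Let $\theta$ in $(0,1/2)$ be a number to be chosen. Let $S$ be a uniformly random set of $\lfloor\theta N/d\rfloor$ vertices, and put $Z=A\One_S$. Write $\langle\,\cdot\,\rangle$ for the average over $X$.

The function $Z$ takes values in $\BN$, and $\langle Z\rangle=d|S|/N\leq\theta$. In particular $Z$ vanishes on at least half of $X$. If $\xi\geq0$ and $Z\geq1$, then $|Z-\xi|^s\geq Z^s-s\xi Z$ by convexity. Hence
\begin{equation}\label{f: centre}
\langle|Z-\xi|^s\rangle\geq\langle Z^s\rangle+\tfrac12\xi^s-s\theta\xi\geq\langle Z^s\rangle-C_s\theta^{s'}.
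\end{equation}
The inequality between the outer terms extends to complex $\xi$, since replacing $\xi$ by $\max(\operatorname{Re}\xi,0)$ does not increase $|Z-\xi|$.

The expectation $\BE\,Z(x)^s$ is a symmetric convex function of the row of $A$ indexed by $x$. That row has nonnegative integer entries with sum $d$, so it majorises a row with $d$ entries equal to $1$. For the latter row $Z(x)$ is hypergeometric. Its law tends to the Poisson law of mean $\theta$ if first $N$ and then $d$ tend to infinity. Moreover
$$
Z^s\geq Z+(2^s-2)\One_{\{Z=2\}}\qquad\text{and}\qquad\theta^2e^{-\theta}/2>\theta^2/4.
$$
So, for $d$ large and $N$ large in terms of $d$, some choice of $S$ satisfies $\langle Z^s\rangle\geq\langle Z\rangle+(2^s-2)\theta^2/4$.

Since $s'>2$, we may fix $\theta$, depending only on $s$, so that $C_s\theta^{s'}\leq(2^s-2)\theta^2/8$. Put $\eta=(2^s-2)\theta/8$. Then \eqref{f: centre} gives
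\begin{equation}\label{f: gain}
\inf_{\xi\in\mathbb C}\|A\One_S-\xi\|_s^s\geq(1+\eta)\,d\,|S|.
\end{equation}

If $p>2$, then the dual of $\ell^p_0(X)$ is $\ell^s(X)$ modulo constants, and \eqref{f: gain} shows that $\|A\|_{p,0}^s\geq(1+\eta)d$. If $p<2$, test $A$ on $f=\Pi\One_S$. Since $\|f\|_p^p\leq(1+d^{1-p})|S|$, we obtain $\|A\|_{p,0}^s\geq(1+\eta)d/(1+d^{1-p})$. Finally, $\|\cA\|_p^s/d$ tends to $1$ as $d\to\infty$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of part (iv)]
We may assume that $z=0$ and, by \eqref{f: duality}, that $p<2$. We use the convention that the inverse of a singular matrix has infinite norm.

Fix $n$, and let $b$ be supported on words of length at most $n$. Haagerup's inequality \cite{H} gives $\|\lambda(b)\|_2\leq(n+1)^{3/2}\|b\|_2$. These $b$ form a finite-dimensional space. So, by \cite{BC} and compactness, with high probability $\|\sigma_N(b)\Pi\|_2\leq2(n+1)^{3/2}\|b\|_2$ for all of them. Also $\|\sigma_N(b)\Pi\|_1\leq2\|b\|_1$. Bilinear interpolation, as in \cite{LY}, yields
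\begin{equation}\label{f: RD}
\|\sigma_N(b)\|_{p,0}\leq2(n+1)^{3/2}\|b\|_p .
\end{equation}

Suppose that $\lambda(a)$ is invertible on $\ell^p(\Gamma)$, and let $k=\lambda(a)^{-1}\One_e$. Conjugation by the weight $e^{\varepsilon\min(|x|,R)}$ changes $\lambda(a)$ by $O(\varepsilon)$ in norm, uniformly in $R$. Hence $e^{\varepsilon|x|}k(x)$ belongs to $\ell^p(\Gamma)$ for some $\varepsilon>0$.

Let $k_n$ be the restriction of $k$ to words of length at most $n$. Then $\One_e-a*k_n=a*(k-k_n)$ has $\ell^p$ norm $O(e^{-\varepsilon n})$, and it is supported on words of length $n+O(1)$. By \eqref{f: RD} there is a fixed $n$ such that, with high probability,
$$
\|I-\sigma_N(a)\,\sigma_N(k_n)\|_{p,0}\leq1/2.
$$
On this event $\|\sigma_N(a)^{-1}\|_{p,0}\leq2\|k_n\|_1$.

Suppose instead that $\lambda(a)$ is not invertible. Then either $\lambda(a)$ is not bounded below on $\ell^p(\Gamma)$, or its adjoint is not bounded below on $\ell^{p'}(\Gamma)$. Transplant a finitely supported approximate null vector into two disjoint tree-like balls of the Schreier graph, with opposite signs. Together with \eqref{f: duality}, this shows that $\|\sigma_N(a)^{-1}\|_{p,0}$ exceeds any given number with high probability.
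\end{proof}

\end{document}
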